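\documentclass[reqno]{amsart}
\usepackage{enumerate,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The infimum of the spinorial energy on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann, Wei{\ss} and Witt proved that the spinorial energy functional on a closed spin surface of genus $\gamma$ has infimum $\pi|\gamma-1|$. We give a short intrinsic proof in which one construction covers all positive genera and all spin structures. Instead of gluing catenoidal handles, we stretch the metric along a closed $1$-form and multiply a harmonic spinor by a phase.
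\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed, connected, oriented surface of genus $\gamma$ and let $\sigma$ be a spin structure on $M$. Write $\N$ for the set of pairs $(g,\varphi)$, where $g$ is a Riemannian metric and $\varphi$ is a smooth section of the spinor bundle $\Sigma_g$ with $|\varphi|\equiv1$. The {\em spinorial energy functional} of Ammann, Wei{\ss} and Witt~\cite{aww1} is
\[
\E:\N\to\R_{\geq0},\qquad\E(g,\varphi)=\tfrac12\int_M|\nabla^g\varphi|^2\,dv^g.
\]
In their study of the surface case they showed that
\[
\inf\E=\pi|\gamma-1|
\]
for every $\gamma$ and every $\sigma$ \cite[Theorem 3.9]{aww2}. The purpose of this note is to give a simpler proof of this result and of the accompanying characterisation of minimisers (Theorem~\ref{main}).

\medskip

The lower bound comes from the Schr\"odinger-Lichnerowicz formula, and on the sphere it is attained by a Killing spinor. The real task is to find, for $\gamma\geq1$, pairs $(g,\varphi)\in\N$ for which $\int_M|D_g\varphi|^2\,dv^g$ is arbitrarily small, where $D_g$ is the Dirac operator. In~\cite{aww2} this is done by restricting a parallel spinor to a surface of small Willmore energy in a flat $3$-torus. One builds a handle from catenoidal, spherical and flat pieces, smooths it, and uses copies of it to join two tori. The induced spin structure is then identified by its bordism class, and the classification of spin structures up to diffeomorphism shows that two families of such surfaces suffice. An earlier gluing construction of Ginoux and Grosjean~\cite{gg} produces small Dirac eigenvalues, but does not control the pointwise length of the spinors.

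Our proof uses no immersions, no gluing and no classification of spin structures. It starts from the classical fact that some spin structure $\sigma_0$ carries a positive harmonic spinor for {\em every} metric, and then proceeds as follows.
\begin{enumerate}[(i)]
\item Multiplication by a phase turns such a spinor into a spinor $\psi$ for $\sigma$ with $|D_g\psi|=|\alpha|_g|\psi|$. Here $\alpha$ is a closed $1$-form which does not depend on $g$.
\item Adding a small negative spinor removes the zeros of $\psi$. After a conformal change, this bounds $\inf\E$ by $\pi(\gamma-1)+\frac12\int_M|\alpha|_g^2\,dv^g$.
\item For the metrics $g+t^2\alpha\otimes\alpha$ the last integral is $O(1/t)$.
\end{enumerate}

Several of the ingredients have appeared before. The existence of $\sigma_0$ goes back to Riemann and was proved in modern terms by Atiyah~\cite{at} and Mumford~\cite{mu}. We include its short proof in Section~\ref{odd}. The comparison of two spin structures by a closed $1$-form is due to Friedrich~\cite{fr84}, and the $L^2$-norm of this form enters the eigenvalue estimates on tori in~\cite{af,am}. For harmonic spinors, the conformal normalisation in (ii) is used in \cite[Section 3.4]{aww2}, as is the idea of adding a positive and a negative spinor without common zeros. On a flat torus, (iii) gives the long thin tori of~\cite{aww2,gg}. Our contribution is the estimate (ii) for spinors with zeros (Lemma~\ref{zeros}) and its combination with (i) and (iii). We do not revisit the results of~\cite{aww2} on critical points, or on the spin surfaces for which the infimum is attained.

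\bigskip

\paragraph{\bf General conventions.}
Metrics and sections are smooth. We identify vectors and covectors by means of the metric in use, and omit this metric from the notation when no confusion can arise. The Gau{\ss} curvature is denoted by $K$, so that $\int_MK\,dv=4\pi(1-\gamma)$. A spin structure is understood as a double covering of the bundle of all oriented frames, and thus makes sense without a metric.

\section{Spin geometry}
The facts in Sections~\ref{spinors} and~\ref{dirac} are standard, see~\cite{at,bfgk,fr00,hi}.

\subsection{Spinors on surfaces}\label{spinors}
The spinor bundle is the orthogonal sum $\Sigma_g=\Sigma_{g+}\oplus\Sigma_{g-}$ of two hermitian line bundles, whose sections are the {\em positive} and {\em negative} spinors. Clifford multiplication by a real vector $X$ is skew-adjoint, exchanges the two summands and satisfies $|X\cdot\psi|=|X||\psi|$. There is also a parallel antilinear bundle map $j$ with $j^2=-1$, which exchanges the summands and commutes with Clifford multiplication.

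Any two spin structures $\sigma$ and $\sigma_0$ differ by an element
\[
\chi\in H^1(M,\Z_2)=\mathrm{Hom}\big(H_1(M,\Z),\{\pm1\}\big).
\]
Let $L_\chi$ be the flat hermitian line bundle with holonomy $\chi$. For every metric $g$, the spinor bundles $\Sigma_g$ of $\sigma$ and $\Sigma^0_g$ of $\sigma_0$ are related by
\begin{equation}\label{tensor}
\Sigma_{g\pm}=\Sigma^0_{g\pm}\otimes L_\chi,
\end{equation}
compatibly with norms, connections and Clifford multiplication. Indeed, their transition functions differ by the locally constant signs which define $L_\chi$.

\subsection{Dirac operators}\label{dirac}
In a local orthonormal frame, the Dirac operator and the twistor operator are
\[
D\psi=e_1\cdot\nabla_{e_1}\psi+e_2\cdot\nabla_{e_2}\psi,\qquad (P\psi)(X)=\nabla_X\psi+\tfrac12X\cdot D\psi.
\]
They satisfy
\begin{equation}\label{lich}
D^2=\nabla^*\nabla+\tfrac12K,\qquad|\nabla\psi|^2=|P\psi|^2+\tfrac12|D\psi|^2.
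\end{equation}
The operator $D$ exchanges positive and negative spinors and commutes with $j$. If $\tilde g=e^{2u}g$, there is a bundle isometry $\Sigma_g\to\Sigma_{\tilde g}$, $\psi\mapsto\tilde\psi$, such that
\begin{equation}\label{conf}
D_{\tilde g}\big(e^{-u/2}\tilde\psi\big)=e^{-3u/2}\,\widetilde{D_g\psi}.
\end{equation}
Finally, $g$ makes $M$ a Riemann surface. Spin structures correspond to holomorphic square roots $\lambda$ of its canonical bundle $\kappa$, and the space $\ker D^+_g$ of positive harmonic spinors is $H^0(M,\lambda)$. Hence a non-trivial positive harmonic spinor has only finitely many zeros.

\subsection{Odd spin structures}\label{odd}
The next statement is classical~\cite{at,mu}. We recall a proof, along the lines of Atiyah's, to keep the note self-contained.

\begin{proposition}\label{atiyah}
If $\gamma\geq1$, there is a spin structure $\sigma_0$ on $M$ for which $\dim_\C\ker D_g^+$ is odd, and in particular non-zero, for every metric $g$.
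\end{proposition}
\begin{proof}
For any spin structure, the antilinear operator $jD$ preserves $\Gamma(\Sigma_{g+})$ and has square $-D^2$. So each eigenspace of $D^2$ in $\Gamma(\Sigma_{g+})$ with positive eigenvalue is quaternionic, and has even complex dimension. Thus, for any $\mu>0$, the parity of $\dim_\C\ker D_g^+$ is that of the number of eigenvalues below $\mu$, counted with multiplicity. The eigenvalues vary continuously along a smooth path of metrics~\cite{bg}. Taking $\mu$ outside the spectrum, we see that the parity is locally constant along such a path, and therefore independent of $g$.

It remains to give one example. Realise $M$ as the compact Riemann surface of $y^2=\prod_{k=1}^{2\gamma+1}(x-k)$. Its holomorphic $1$-forms are $p(x)\,dx/y$ with $p$ a polynomial of degree at most $\gamma-1$. For $p_0=\prod_{k=1}^{\gamma-1}(x-k)$ the divisor of this form is $2Z$, where $Z$ is the sum of the points $(1,0),\dots,(\gamma-1,0)$. Hence $\lambda=\mathcal O(Z)\cong\kappa(-Z)$ is a square root of $\kappa$. Its holomorphic sections are the holomorphic $1$-forms vanishing on $Z$, that is, the constant multiples of $p_0\,dx/y$. So $\dim_\C H^0(M,\lambda)=1$.
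\end{proof}

\section{The infimum}
\subsection{The lower bound}
We can now state the result.

\begin{theorem}[Ammann, Wei{\ss} and Witt]\label{main}
For every closed, connected spin surface $(M,\sigma)$ of genus $\gamma$,
\[
\inf\E=\pi|\gamma-1|.
\]
A pair $(g,\varphi)\in\N$ has this energy if and only if $P\varphi=0$ in the case $\gamma=0$, $\nabla\varphi=0$ in the case $\gamma=1$, and $D\varphi=0$ in the case $\gamma\geq2$.
\end{theorem}

Let $(g,\varphi)\in\N$. By Gau{\ss}-Bonnet and the first formula in~\eqref{lich} we have $\int_M|D\varphi|^2\,dv=2\E(g,\varphi)+2\pi(1-\gamma)$. Together with the second formula this gives
\begin{equation}\label{energy}
\E(g,\varphi)=\pi(\gamma-1)+\tfrac12\int_M|D\varphi|^2\,dv=\pi(1-\gamma)+\int_M|P\varphi|^2\,dv.
\end{equation}
Hence $\E\geq\pi|\gamma-1|$, with equality precisely in the cases stated. (For $\gamma=1$ the equality case is read off from the definition of $\E$.)

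The sphere has only one spin structure. For the round metric it carries a unit Killing spinor, $\nabla_X\varphi=\frac12X\cdot\varphi$ \cite[Section 1.5]{bfgk}, whose energy is $\frac12\cdot\frac12\cdot4\pi=\pi$. This proves the theorem for $\gamma=0$. What is left is the upper bound for $\gamma\geq1$.

\subsection{Almost-minimisers}
Let $\E_{[g]}$ denote the infimum of $\E$ over those pairs in $\N$ whose metric is conformal to $g$. A nowhere vanishing spinor $\psi\in\Gamma(\Sigma_g)$ determines such a pair, namely $\tilde g=|\psi|^4g$ and $\varphi=\tilde\psi/|\psi|$. Applying~\eqref{conf} with $e^{u/2}=|\psi|$ we find $|D_{\tilde g}\varphi|=|\psi|^{-3}|D_g\psi|$, while $dv^{\tilde g}=|\psi|^4dv^g$. Therefore~\eqref{energy} becomes
\begin{equation}\label{quotient}
\E(\tilde g,\varphi)=\pi(\gamma-1)+\tfrac12\int_M\frac{|D_g\psi|^2}{|\psi|^2}\,dv^g.
\end{equation}
The main observation is that a positive spinor may serve as a test spinor here even if it has zeros.

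\begin{lemma}\label{zeros}
Let $\psi\in\Gamma(\Sigma_{g+})$ have finitely many zeros, and suppose that $|D\psi|\leq h|\psi|$ for a continuous function $h$ on $M$. Then
\[
\E_{[g]}\leq\pi(\gamma-1)+\tfrac12\int_Mh^2\,dv^g.
\]
\end{lemma}
\begin{proof}
Pick any $\eta\in\Gamma(\Sigma_{g-})$ which is non-zero at the zeros of $\psi$, and set $\psi_\ep=\psi+\ep\eta$ for $0<\ep\leq1$. Since $\psi\perp\eta$ and $D\psi\perp D\eta$ pointwise, $\psi_\ep$ vanishes nowhere and
\[
\frac{|D\psi_\ep|^2}{|\psi_\ep|^2}=\frac{|D\psi|^2+\ep^2|D\eta|^2}{|\psi|^2+\ep^2|\eta|^2}\leq h^2+\frac{|D\eta|^2}{\ep^{-2}|\psi|^2+|\eta|^2}.
\]
The last term is at most $|D\eta|^2/(|\psi|^2+|\eta|^2)$, which is continuous on $M$. Away from the zeros of $\psi$ it tends to $0$ as $\ep\to0$. By dominated convergence so does its integral, and the claim follows from~\eqref{quotient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\gamma\geq1$]
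Take $\sigma_0$ as in Proposition~\ref{atiyah}, and let $\chi$ be the difference of $\sigma$ and $\sigma_0$. As $H_1(M,\Z)$ is free, de Rham's theorem provides a closed real $1$-form $\alpha$ with
\[
\exp\Big(i\int_c\alpha\Big)=\chi(c)\qquad\text{for all }c\in H_1(M,\Z).
\]
If $f$ is a primitive of $\alpha$ on the universal covering, deck transformations multiply $e^{if}$ by the signs $\chi$. So $e^{if}$ is a section $s$ of $L_\chi$ with $|s|=1$ and $\nabla s=i\alpha\otimes s$. No metric on $M$ has been used to choose $\alpha$ and $s$.

Now let $g$ be any metric, and let $\psi_0\in\Gamma(\Sigma^0_{g+})$ be a non-trivial harmonic spinor. By~\eqref{tensor}, $\psi=\psi_0\otimes s$ is a positive spinor for $\sigma$. It has finitely many zeros, and the Leibniz rule gives $D\psi=i\alpha\cdot\psi$. Lemma~\ref{zeros} with $h=|\alpha|_g$ yields
\begin{equation}\label{twist}
\inf\E\leq\pi(\gamma-1)+\tfrac12\int_M|\alpha|_g^2\,dv^g\qquad\text{for every metric }g.
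\end{equation}

Finally, fix a metric $g$, put $a=|\alpha|_g$, and let $g_t=g+t^2\alpha\otimes\alpha$ for $t>0$. At each point there is a $g$-orthonormal coframe with $\alpha=ae^1$, and then $g_t=(1+t^2a^2)\,e^1\otimes e^1+e^2\otimes e^2$. Hence
\[
|\alpha|^2_{g_t}\,dv^{g_t}=\frac{a^2}{1+t^2a^2}\sqrt{1+t^2a^2}\;dv^g\leq\frac at\,dv^g.
\]
Applying~\eqref{twist} to $g_t$ we obtain
\[
\inf\E\leq\pi(\gamma-1)+\frac1{2t}\int_Ma\,dv^g.
\]
Letting $t\to\infty$ finishes the proof.
\end{proof}

\subsection{Fixed conformal classes}
We close with a complement, which plays no role in the proof above. It determines when the stretching can be dispensed with.

\begin{proposition}\label{class}
Let $\gamma\geq1$. Then $\E_{[g]}=\pi(\gamma-1)$ if and only if $\ker D_g\neq0$.
\end{proposition}
\begin{proof}
If $\ker D_g\neq0$, then $\ker D_g^+\neq0$, since $j$ exchanges positive and negative harmonic spinors. Lemma~\ref{zeros} then applies with $h=0$.

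For the converse we use the Sobolev argument familiar from Lott's conformal eigenvalue bound~\cite{lo}. If $\ker D_g=0$, the elliptic estimate and the embedding $W^{1,4/3}\subset L^4$ give a constant $C>0$ with $\|\psi\|_{L^4}\leq C\|D\psi\|_{L^{4/3}}$ for all $\psi\in\Gamma(\Sigma_g)$. Every pair $(\tilde g,\varphi)\in\N$ with $\tilde g$ conformal to $g$ arises from a nowhere vanishing $\psi$ as in~\eqref{quotient}. With $V=|D\psi|/|\psi|$, H\"older's inequality gives $\|\psi\|_{L^4}\leq C\|V\|_{L^2}\|\psi\|_{L^4}$. Hence $\E(\tilde g,\varphi)\geq\pi(\gamma-1)+1/(2C^2)$.
\end{proof}

\begin{remark}
For the spin structures with $\dim_\C\ker D_g^+$ odd, which are the non-bounding ones~\cite{at}, every conformal class therefore contains a minimising sequence. The bounding spin structures in genus $1$ and $2$ carry no non-trivial harmonic spinors for any metric~\cite{hi}, so for them no conformal class does.
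\end{remark}

\end{document}
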